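\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{{\boldsymbol D}}
\newcommand{\bQ}{{\boldsymbol Q}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sG}{\mathsf G}
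\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\arraystretch}{1.35}

\title[Wild Nonabelian Hodge Correspondence for Real Groups]{The Wild Nonabelian Hodge Correspondence for Real Reductive Groups over Admissible Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the wild nonabelian Hodge correspondence on curves for a real reductive group $G$, with arbitrary (possibly ramified) irregular types, real weights and residues. Polystable good meromorphic parahoric $G$-Higgs torsors (Dolbeault side) correspond to polystable filtered Stokes $G$-local systems (Betti side), and the local data are matched by Simpson's table and the Kostant--Sekiguchi correspondence. We then show that the correspondence is a homeomorphism of the total moduli spaces, in which the curve and the irregular types move admissibly while the weights and residues move freely. An example shows that admissibility cannot be dropped. The case of a complex group, stable objects and fixed unramified data is the correspondence of Huang--Sun \cite{HS}.
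\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

On a compact Riemann surface, the nonabelian Hodge correspondence (NAHC) of Hitchin, Donaldson, Corlette and Simpson identifies polystable Higgs bundles of degree zero with semisimple local systems, and it is a homeomorphism of moduli spaces \cite{Si92,Si94}. On a punctured curve both kinds of objects carry weights at the punctures. Simpson treated Higgs fields with simple poles, the tame case \cite{Si90}. For poles of higher order, the wild case, the local system also carries a Stokes structure. The correspondence for vector bundles is then due to Sabbah \cite{Sab99}, Biquard--Boalch \cite{BB} and Mochizuki \cite{Mo11,Mo21}.

For principal bundles, Biquard--Garc\'ia-Prada--Mundet i Riera proved the tame correspondence for real reductive groups, and they proposed poles of higher order as a further problem \cite[\S1]{BGM}. The parahoric form of the tame theory is developed in \cite{Bo11,HKSZ}. In the wild case Boalch singled out the class of \emph{good} objects \cite[\S1.5]{Bo18}, and Huang--Sun \cite{HS} gave an equivalence of categories for complex groups, unramified irregular types and stable objects. In \cite{HS2} they construct Betti moduli spaces, also in the ramified case, and formulate the unramified correspondence as a homeomorphism for a fixed curve and fixed local data. For real groups we know only special cases in the literature. Li--Mochizuki relate wild harmonic ${\rm GL}_n(\R)$-bundles to filtered Higgs bundles with a symmetric pairing \cite{LM}, and Dumas--Wolf relate polynomial cubic differentials to convex polygons, which are Stokes data for ${\rm SL}_3(\R)$ \cite{DW}.

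\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Structure group & Tame NAHC & Wild NAHC\\
\hline
${\rm GL}_n(\C)$ & \cite{Si90} & \cite{Sab99,BB,Mo11,Mo21}\\
\hline
complex reductive & \cite{BGM,Bo11,HKSZ} & \cite{HS,HS2} (unramified)\\
\hline
real reductive & \cite{BGM} & this paper\\
\hline
\end{tabular}
\end{center}

A second question is how the correspondence depends on its parameters. For stable tame Higgs bundles, dependence on the local data is studied in \cite{KW,DFY}. In the wild case the irregular types are further parameters, and their natural deformations are the \emph{admissible} ones of isomonodromy theory \cite{Bo14}. We prove that the correspondence is continuous, in both directions, in all of these parameters at once.

\subsection{Main Result}

Let $G$ be an open subgroup of the group of real points of a connected reductive group over $\R$. Connected complex reductive groups are included, by restriction of scalars. Let $K$ be a maximal compact subgroup, $\fg=\fk\oplus\fm$ the Cartan decomposition and $\fa\subset\fm$ a maximal abelian subspace. Fix a closed connected oriented surface $X$ and a finite nonempty subset $\bD$. A \emph{parameter} $b=(J,\bQ)$ consists of a complex structure on $X$ and irregular types $\bQ=\{Q_x,\ x\in\bD\}$, where $Q_x$ is an $\fa^\C$-valued polynomial in a negative fractional power of a local coordinate. Parameters converge \emph{admissibly} if they converge and the pole order of $r(Q_x)$ stays constant for every restricted root $r$. We consider three spaces of pairs formed by a parameter and an isomorphism class:
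\begin{itemize}
\item $\cM_{\rm Dol}(G)$, of polystable good meromorphic parahoric $G$-Higgs torsors;
\item $\cM_{\rm Har}(G)$, of wild harmonic $G$-bundles;
\item $\cM_{\rm B}(G)$, of polystable filtered Stokes $G$-local systems.
\end{itemize}
The objects and the topologies are defined in \S\ref{sect_pre}. Weights, residues and formal monodromies are not fixed in these spaces.

At a puncture, a \emph{model} is a tuple $(Q,s,\kappa,N)$. Here $s\in\fa^\C$, the element $N\in\fm^\C$ commutes with $Q$ and $s$ and satisfies $[[N,N^*],N]=2N$, and $\kappa\in K$ fixes $s$ and $N$ and induces the Galois action on $Q$. In the unramified complex case, $\kappa=\exp(-2\pi i\alpha)$ for the Dolbeault weight $\alpha$. Let $Y=\frac i2(N-N^*+[N,N^*])\in\fg$ be the Cayley transform of $N$. A model has the following local data.
\begin{equation}\label{table}
\begin{array}{|c|c|c|}
\hline
 & \text{Dolbeault} & \text{Betti}\\
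\hline
\text{weights} & \kappa & \gamma=-2\re s\\
\hline
\text{residues / monodromies} & R=s+\tfrac12N & M=\kappa\exp(4\pi\im s-2\pi Y)\\
\hline
\text{irregular parts} & \tfrac12Q & Q\\
\hline
\end{array}
\end{equation}

\begin{thm*}[Theorems \ref{thm_local}, \ref{thm_KH} and \ref{thm_homeo}, Example \ref{ex_sharp}]\leavevmode
\begin{enumerate}
\item For every parameter, ramified or not, forgetting the metric gives bijections
\begin{align*}
\cM_{\rm Dol}(G)\longleftarrow\cM_{\rm Har}(G)\longrightarrow\cM_{\rm B}(G).
\end{align*}
If $G$ is complex, they come from an equivalence between the Dolbeault and Betti groupoids of polystable objects, which preserves stability.
\item Table \eqref{table} defines a bijection between conjugacy classes of Dolbeault and Betti local data, and corresponding objects have corresponding local data.
\item The two bijections are homeomorphisms of Hausdorff spaces.
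\item If non-admissible limits of irregular types are allowed, the map $\cM_{\rm Dol}(G)\to\cM_{\rm B}(G)$ can be discontinuous, already for $G={\rm SL}_2(\R)$.
\end{enumerate}
\end{thm*}

Part (3) includes strictly polystable limits, and limits in which weights collide or the Jordan type of a residue changes. By (2), it restricts to a homeomorphism between the subspaces defined by any condition on the local data.

\subsection{Further Remarks}

For complex $G$ the Riemann--Hilbert correspondence adds a de Rham category, and \eqref{table} specializes to the table of \cite{HS} (Remark \ref{rem_dR}). We use intrinsic forms of the definitions given there: residues lie in the reductive quotient of the parahoric Lie algebra, as in \cite{Bo11}, and stability is tested on all compatible parabolic reductions. For real $G$, polystable objects cannot be replaced by stable ones in (1) (Remark \ref{rem_stable}).

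We take the correspondence for vector bundles as known (Theorem \ref{thm_lin}). The passage to $G$ in \S\ref{sect_cat} follows ideas of Ramanan--Ramanathan \cite{RR}, Simpson \cite[\S6]{Si92} and Mochizuki \cite[Appendix]{Mo06}. Our models combine those of \cite{Si90,Sab99,BGM,HS}. Proposition \ref{prop_main} is a form of Simpson's main estimate \cite{Si90}, proved by induction on the levels as in \cite[Chapter 7]{Mo11}. Deducing a homeomorphism from compactness and uniqueness of limits is the method of \cite[\S7]{Si94}.

The main additional work is to make the analysis uniform in families. An admissible family for $G$ need not be admissible in a faithful representation, so the estimates are carried out in $\fg^\C$. They never separate the eigenvalues of the residue, which may collide. We also need a bound for the Higgs field in terms of the Stokes data (Proposition \ref{prop_proper}). Our statements about moduli spaces are topological. We do not construct algebraic structures on them, and we do not claim differentiability.

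\section{Preliminaries}\label{sect_pre}

This section recalls the theory for vector bundles and defines the objects and spaces in the main theorem.

Embed the complexification $G^\C$ in ${\rm GL}(V)$, $V=\C^n$, over $\R$ and with image stable under transposition, so that $K=G\cap{\rm O}(n)$. Then $G=K\exp\fm$ and $K^\C=K\exp(i\fk)$. We write $y^*$ for the conjugate transpose and put $|y|^2=\tr(yy^*)$. For a hermitian $\xi\in\fg^\C$, the nonnegative eigenspaces of $\ad\xi$ define a parabolic subgroup $P_\xi\subset G^\C$. Roots are restricted roots of $\fa$ unless stated otherwise. Let $W$ be their Weyl group and $m=|W|$. Semisimple elements of $\fm^\C$ are $K^\C$-conjugate to elements of $\fa^\C$, and $\fm^\C/\!/K^\C=\fa^\C/W$ \cite{KR}.

Put $X_\bD=X\setminus\bD$ and fix a coordinate disc at each puncture. All complex structures $J$ are assumed to agree with these coordinates. Every family of pointed curves is locally of this form. We write $z=e^w$, $w=-t+i\vartheta$ and $\Delta=\partial_w\partial_{\bar w}$, and regard multivalued functions as functions of $(t,\vartheta)$. Estimates refer to $t\to\infty$, locally uniformly in $\vartheta$. An invertible matrix function is \emph{slow} if it and its inverse are $O(e^{\epsilon t})$ for all $\epsilon>0$. A function is \emph{exponentially small} (resp. \emph{negligible}) if it and all its derivatives are $O(e^{-ct})$ for some (resp. every) $c>0$. Two frames are \emph{mutually bounded} if the transition matrix and its inverse are bounded.

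An \emph{irregular type} is a finite sum $Q=\sum A_kz^{-k}$ over positive $k\in\frac1m\mathbb Z$, with $A_k\in\fa^\C$. A subscript $Q$ denotes the centralizer of the coefficients $A_k$. It depends only on the set of roots with $r(Q)=0$.

\subsection{Vector Bundles}

A \emph{filtered bundle} is a holomorphic bundle on $X_\bD$ with an equivalence class of pairs $(\be,\alpha)$ at each puncture, where $\be$ is a holomorphic frame on a punctured disc and $\alpha$ is a constant hermitian matrix. Two pairs are equivalent if the \emph{normalized frames} $\be|z|^{-\alpha}$ are mutually bounded. A deck-invariant class on a finite cover descends to such a class. The degree is that of the extension defined by the frames $\be$, plus $\sum_x\tr\alpha_x$. A Higgs field or a connection is \emph{good} if, after a finite cover and formal completion, the filtered bundle is a direct sum of invariant pieces on which the operator is a scalar $dq$ plus a logarithmic operator preserving the filtration.

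A \emph{filtered Stokes local system} is a local system with a class of flat frames $\bv$ on sectors covering each puncture, together with diagonal Puiseux polar parts $Q$ and real diagonal matrices $\gamma$. The \emph{normalized frames} $\bv\exp(\re Q+t\gamma)$ are required to be mutually bounded on closed subsectors of the overlaps. The degree is $\sum_x\tr\gamma_x$. Equivalently, this is a Stokes-filtered local system whose associated graded local systems carry $\R$-filtrations.

We call good filtered Higgs bundles and filtered Stokes local systems \emph{linear objects}. Morphisms are required to be bounded in normalized frames. Subobjects are the invariant meromorphic subbundles, resp. the Stokes-filtered subsystems, with the induced weights. They define slope stability as usual. A hermitian metric is \emph{adapted} if its Gram matrix in normalized frames is slow. Normalized frames that differ by a slow matrix are mutually bounded, so a metric is adapted to at most one structure. The Riemann--Hilbert correspondence \cite[Chapter 5]{Sab13}, with Simpson's correspondence of weights on the regular parts \cite{Si90}, is an exact tensor equivalence between good filtered connections and filtered Stokes local systems. It preserves degrees and adapted metrics.

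A \emph{harmonic bundle} is a hermitian bundle with a unitary connection $\nabla$ and a holomorphic Higgs field $\varphi$ such that $D=\nabla+\varphi+\varphi^*$ is flat. It is \emph{wild} if the characteristic polynomial of $\varphi$ is meromorphic on $X$.

\begin{thm}[{\cite{Si90,Sab99,BB}; in this generality \cite{Mo11} and \cite[Theorem 1.1]{Mo21}}]\label{thm_lin}
The metric of a wild harmonic bundle is adapted to a good filtered Higgs bundle and to a filtered Stokes local system, and both are polystable of degree zero. Conversely, every polystable linear object of degree zero has an adapted wild harmonic metric.
\end{thm}

Write $\varphi=f\,dw$ locally. Hitchin's equation is $[\nabla_w,\nabla_{\bar w}]=-[f,f^*]$. For a holomorphic endomorphism $y$ commuting with $f$, it gives
\begin{equation}\label{bochner}
\Delta|y|^2=|\nabla_wy|^2+|[f^*,y]|^2 .
\end{equation}
Let $h_0$ be any metric on a Higgs bundle or a flat bundle, with associated operators $\nabla_0,\varphi_0$, and let $\tau_0$ be the error in its harmonicity equation. If $h=h_0S$ is harmonic, then by \cite[Lemma 3.1]{Si88} and its analogue for flat bundles \cite[\S6]{Si90},
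\begin{equation}\label{compare}
\Delta\log\tr S\ge-C|\tau_0|,\qquad
\Delta\tr S\ge c\,|S|^{-1}\big(|\nabla_0S|^2+|[\varphi_0,S]|^2\big)-C|\tau_0|\tr S .
\end{equation}

\begin{lem}\label{lem_lin}\leavevmode
\begin{enumerate}
\item A morphism between linear objects with adapted harmonic metrics is parallel and intertwines both $\varphi$ and $\varphi^*$.
\item Harder--Narasimhan filtrations are compatible with tensor products. The semistable objects of degree zero form a Tannakian category, with the fibre at a point $x_0\in X_\bD$ as fibre functor.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a nonzero morphism $y$, the function $\log|y|$ is subharmonic and bounded above by $o(t)$. It extends subharmonically to $X$, so it is constant. Now apply \eqref{bochner}, or for flat $y$ the formula $\Delta|y|^2=c|(\varphi+\varphi^*)y|^2$.

(2) Both assertions follow formally once tensor products of semistable objects are semistable. By Jordan--H\"older filtrations it suffices to treat stable objects. Shifting the weights at one puncture makes their degrees zero. Their tensor product then has an adapted harmonic metric, and Theorem \ref{thm_lin} applies.
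\end{proof}

\subsection{Principal Bundles}

As in \cite{HS}, \emph{merohoric} stands for meromorphic and parahoric.

\begin{defn}
A \emph{merohoric $G$-Higgs torsor} consists of a holomorphic $K^\C$-bundle $E$ on $X_\bD$, a holomorphic $1$-form $\varphi$ with values in $E(\fm^\C)$, and a parahoric structure at each puncture. The latter is a deck-invariant class of pairs $(\be,\alpha)$, where $\be$ is a holomorphic section of $E$ on a finite cover of a punctured disc and $\alpha\in i\fk$, up to mutual boundedness of the frames $\be|z|^{-\alpha}$. The torsor is \emph{good of type $\bQ$} if at each puncture some pair satisfies
\begin{equation}\label{good}
\varphi=\tfrac12dQ+\psi\,dz/z,\qquad \alpha\in i\fk_Q,\quad \psi\in\fm^\C_Q,\quad \Ad(|z|^\alpha)\psi\text{ is bounded}.
\end{equation}
\end{defn}

\begin{defn}
A \emph{filtered Stokes $G$-local system of type $\bQ$} is a flat $G$-bundle on $X_\bD$ with the following structure at each puncture. Every direction $\vartheta\in\R$ lies in a sector carrying a flat section $\bv$ and a weight $\gamma\in\fa$. The frames $\bv\exp(\re Q+t\gamma)$ are mutually bounded on closed subsectors of the overlaps, and their class is deck-invariant. Any $\bv$ which, with some weight, represents this class is called a \emph{Stokes frame}.
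\end{defn}

A \emph{Stokes direction} of a root $r$ with $r(Q)\ne0$ is a direction where the real part of the leading term of $r(Q)$ vanishes. If $\vartheta$ is not a Stokes direction, let $U_\vartheta\subset G$ be the unipotent group of the roots with $\re r(Q)\to+\infty$ along $\vartheta$. Put $P_{Q,\gamma}=G_Q\cap P_\gamma$. The Stokes frames of weight $\gamma$ near $\vartheta$ form a torsor under the parabolic subgroup $\Pi_\vartheta=U_\vartheta P_{Q,\gamma}$ of $G$.

An object $\cE$ of either kind and a representation $\rho$ of $G^\C$ give a linear object $\cE_\rho$. We write $\cE_V$ for the defining representation.

\begin{lem}\label{lem_stokes}\leavevmode
\begin{enumerate}
\item Let $L$ be a flat $G$-bundle. Suppose that the local systems $L_\rho$ carry filtered Stokes structures compatible with morphisms of representations, tensor products and complex conjugation. Then these come from a unique filtered Stokes $G$-local system.
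\item Let $I$ be a closed interval whose ends are not Stokes directions and in which each root has at most one Stokes direction. Then there is a Stokes frame on the whole sector over $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\vartheta$. The growth rates $e^{-\re q-ct}$ form a group, which is totally ordered by comparison along the directions just before $\vartheta$, and also along those just after $\vartheta$. This gives two tensor filtrations $F^-,F^+$ of the real fibre functor of $L$. Such filtrations are split by gradings and have parabolic stabilizers \cite[Chapter 3]{Cor}. Two parabolic subgroups contain a common maximal $\R$-split torus. Hence in some flat frame $\bv$ the filtrations $F^\pm$ are split by pairs $(Q^\pm,\gamma^\pm)$ with coefficients in $\fa^\C$ and $\fa$. On $L_V$ a single grading splits both, so ${\rm gr}^{F^+}_a{\rm gr}^{F^-}_{a'}L_V=0$ for $a\ne a'$. The two pairs are therefore equal, and $\bv$ is a Stokes frame near $\vartheta$. Pairs on overlapping sectors are $G$-conjugate, hence $W$-conjugate, so they can be made equal. In the same way $Q(t,\vartheta+2\pi)\in W\cdot Q(t,\vartheta)$, so the exponents of $Q$ lie in $\frac1m\mathbb Z$.

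(2) Stokes frames extend between consecutive Stokes directions. Let $\bv$ be a Stokes frame on the part of $I$ before a Stokes direction $\vartheta$, and let $\bv'$ be one near $\vartheta$ with the same weight. Write $\bv'=\bv up$, where $u\in U_{\vartheta-0}$ involves only the roots changing sign at $\vartheta$, and $p\in(U_{\vartheta-0}\cap U_{\vartheta+0})P_{Q,\gamma}$. These roots have not changed sign earlier in $I$. So $\bv u=\bv'p^{-1}$ is a Stokes frame both before and near $\vartheta$, and we continue.
\end{proof}

To treat both sides together, put
\begin{align*}
(\sG,\fs,\iota(g))=(K^\C,\ i\fk,\ {}^tg^{-1})\ \text{ (Dolbeault)},\qquad
(\sG,\fs,\iota(g))=(G,\ \fm,\ \bar g)\ \text{ (Betti)}.
\end{align*}
In both cases $\sG=K\exp\fs$ is open in the fixed group of the involution $\iota$ of $G^\C$, and $\fs$ is the space of $\iota$-fixed hermitian elements of $\fg^\C$. So $\sG/K$ is the fixed locus of $\iota$ in the symmetric space of $G^\C$.

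\begin{defn}
Let $\xi\in\fs$. A holomorphic (resp. flat) reduction $\varsigma$ of $\cE|_{X_\bD}$ to $\sG\cap P_\xi$ is \emph{compatible} if the subbundles $\cE_{\ge c}\subset\cE_V$ given by the eigenvalues $\ge c$ of $\xi$ are subobjects. Its degree is
\begin{align*}
\deg(\xi,\varsigma)=-\sum_c c\,\deg(\cE_{\ge c}/\cE_{>c}),
\end{align*}
the parahoric degree for the anti-dominant character $-\tr(\xi\,\cdot)$. It is \emph{split} if it reduces further to the centralizer of $\xi$, so that $\xi$ becomes an endomorphism of $\cE_V$. The object $\cE$ is \emph{semistable} if all compatible reductions have degree $\ge0$. A semistable object is \emph{polystable} if all compatible reductions of degree zero are split, and \emph{stable} if they occur only for $\xi$ central in $\fg^\C$.
\end{defn}

This is Ramanathan's condition, in the form used in \cite{BGM}. Applied to central elements $\pm\xi$, it includes the condition of degree zero.

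A \emph{harmonic $G$-bundle} is a principal $K$-bundle on $X_\bD$ with a connection $\nabla$ and an $\fm^\C$-valued holomorphic $1$-form $\varphi$ such that $D=\nabla+\varphi+\varphi^*$ is flat. It is \emph{wild} if the associated bundle with fibre $V$ is. In that case the image of $f$ in $\fa^\C/W$ lifts to a convergent Laurent series $\frac12zQ'(z)+O(1)$ in $z^{1/m}$, and we say that the bundle has type $Q$ at the puncture. This determines $Q$ up to $W$. A \emph{metric} on $\cE$ is a reduction from $\sG$ to $K$. It is called adapted or harmonic if the induced metric on $\cE_V$ is.

\subsection{Moduli Spaces}

Parameters $b_\nu=(J_\nu,\bQ_\nu)$ converge to $b=(J,\bQ)$ if $J_\nu\to J$ smoothly, the $Q_{\nu,x}$ have bounded pole order and converge to $Q_x$, and the following \emph{admissibility} condition holds: for large $\nu$ and every root $r$, the functions $r(Q_{\nu,x})$ and $r(Q_x)$ have the same pole order.

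\begin{defn}\label{defn_conv}
Let $b_\nu\to b$. A sequence of objects over $b_\nu$ \emph{converges} to an object over $b$ if the underlying smooth bundles can be identified so that the following holds, smoothly on compact sets.
\begin{itemize}
\item (Harmonic) The connections and the Higgs fields converge.
\item (Dolbeault) The holomorphic structures and the Higgs fields converge. At each puncture, on a fixed cover of a fixed punctured disc, some pairs $(\be_\nu,\alpha_\nu)$ representing the parahoric structures converge to a pair representing that of the limit.
\item (Betti) The flat connections converge. Every direction lies in a fixed sector on which some Stokes frames and their weights converge to a Stokes frame of the limit and its weight.
\end{itemize}
A subset of $\cM_{\rm Har}(G)$, $\cM_{\rm Dol}(G)$ or $\cM_{\rm B}(G)$ is \emph{closed} if it contains every point of that space which is a limit of a sequence in the subset.
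\end{defn}

Thus Dolbeault convergence is convergence of transition functions, meromorphic Higgs fields and weights. Betti convergence is convergence of monodromy, Stokes data and weights.

\section{Local Study}\label{sect_local}

In this section we attach Dolbeault and Betti objects to a wild harmonic $G$-bundle and compare their local data. The estimates are proved for sequences. We call a sequence $\cH_\nu$ of wild harmonic $G$-bundles \emph{bounded} if its parameters converge and the characteristic polynomials of its Higgs fields are bounded on compact subsets of $X_\bD$. A constant sequence is an example.

\subsection{Uniform Estimates}

Fix a bounded sequence and a puncture. We discard finitely many terms and usually omit $\nu$. All constants, including $T$, are independent of $\nu$. Write $\frac12zQ'=\sum_{k>0}B_kz^{-k}$ and $k'=k+\frac1m$. By admissibility, the centralizer $\fz_k\subset\fg^\C$ and the stabilizer $W_k\subset W$ of $(B_l)_{l\ge k}$ do not depend on $\nu$. The nonzero values of $r(B_k)$, for roots $r$ of $\fz_{k'}$, are bounded away from zero.

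\begin{lem}\label{lem_split}
There are a number $T$ and a bounded sequence $s=s_\nu\in\fa^\C$ such that, on the $m$-fold cover of $\{t\ge T\}$,
\begin{align*}
f=\sum_{k>0}z^{-k}a_k+g
\end{align*}
with commuting holomorphic sections $a_k,g$ of $E(\fm^\C)$. At each point, the tuple formed by the $a_k$ and the semisimple part of $g$ is $K^\C$-conjugate to $((B_k),s+\mu)$, where $\mu\in\fa^\C$ and $|\mu|\le Ce^{-\epsilon t}$. These properties determine the $a_k$.
\end{lem}

\begin{proof}
Let $\lambda$ be the image of $f$ in $\fa^\C/W$. We show by descending induction on $k\ge0$ that, on a fixed disc in the variable $z^{1/m}$, the series defining $Q$ continues to a lift of $\lambda$ to $\fa^\C/W_{k'}$ for which
\begin{align*}
\lambda_k=z^k\Big(\lambda-\sum_{l>k}B_lz^{-l}\Big)
\end{align*}
is holomorphic and uniformly bounded. For large $k$ this is the maximum principle. Suppose it holds for some $k>0$. Then $\lambda_k(0)=B_k$. The map $\fa^\C/W_k\to\fa^\C/W_{k'}$ is a local isomorphism at $\lim_\nu B_k$. By the Schwarz lemma, $\lambda_k$ lifts through it on a smaller fixed disc. The resulting $\lambda_{k-1/m}$ is bounded near the origin and uniformly bounded on the boundary circle, so the maximum principle completes the step.

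Let $s$ represent $\lambda_0(0)$. Since roots of polynomials are H\"older continuous, the semisimple part of $f$ is $\Ad(c)(\sum B_kz^{-k}+s+\mu)$ with $c\in K^\C$ and $\mu$ as stated. Put $a_k=\Ad(c)B_k$. For large $T$, no root with $r(Q)\ne0$ vanishes on an element $\sum B_kz^{-k}+s+\mu$ with $|\mu|\le1$, and an element of $W$ relating two such elements fixes $Q$. So $a_k$ is independent of all choices and commutes with $f$. It is holomorphic because $K^\C\times_{K^\C_Q}\fm_Q^\C\to\fm^\C$ is \'etale at the points in question.
\end{proof}

The frames in which $a_k=B_k$ for all $k$ form a holomorphic $K_Q^\C$-bundle $E_Q$. By Mostow's decomposition \cite{Mos}, $E_Q$ has local frames $\bu e^\eta$, where $\bu$ is a $K$-frame and $\eta\in i\fk$ is orthogonal to $\fg_Q^\C$. These frames form a $K_Q$-reduction of $E_Q$. Let $\nabla'$ be its Chern connection and $F'$ the curvature.

\begin{prop}\label{prop_main}
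After increasing $T$, the section $\eta$ is uniformly negligible, $g$ is uniformly bounded, and
\begin{equation}\label{tail}
\int_\tau^\infty\sup_\vartheta\big(|\nabla'g|+|[g,g^*]|+|F'|\big)\,dt\le C/\tau\qquad(\tau\ge T).
\end{equation}
\end{prop}

\begin{proof}
For $k>0$ write $(a_l)_{l\ge k}=\Ad(e^{\eta_k})(B_l)_{l\ge k}$ in a $K$-frame, with $\eta_k\in i\fk\cap\fz_k^\perp$. For $k\ge0$ put $f_k=z^k(f-\sum_{l>k}z^{-l}a_l)$, and set $B_0=s$. Thus $f_0=g$. We prove by descending induction that
\begin{align*}
({\rm a}_k)\quad\big||f_k|^2-|B_k|^2\big|\le Ct^{-2}\quad(k\ge0),\qquad
({\rm b}_k)\quad|\eta_k|\le C\exp(-ce^{kt})\quad(k>0).
\end{align*}
For large $k$ we have $\eta_k=0$.

\emph{Step 1: $({\rm b}_{k'})$ implies $({\rm a}_k)$.} The $B_l$ are normal matrices, so $f_k$ commutes with $\Ad(e^{\eta_{k'}})B_l^*$ for $l>k$. Hence $|[a_l^*,f_k]|\le C|\eta_{k'}||f_k|$. Put $u=|f_k|^2-|B_k|^2$. The squared moduli of the eigenvalues of $f_k$ add up to $|B_k|^2+O(e^{-\epsilon t})$. Any matrix $y$ with eigenvalues $y_j$ satisfies $0\le|y|^2-\sum|y_j|^2\le C|[y,y^*]|$. With \eqref{bochner}, this gives
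\begin{align*}
u\ge-Ce^{-\epsilon t},\qquad\Delta u\ge cu^2-Ce^{-\epsilon t}.
\end{align*}
If $\Delta u\ge cu^2-\beta$ on a disc $|w|<\varrho$, then $u\le C\varrho^2(\varrho^2-|w|^2)^{-2}+\sqrt{\beta/c}$ by the maximum principle. Apply this on discs of radius $(t-T)/2$ in the universal cover, and increase $T$. We obtain $({\rm a}_k)$.

\emph{Step 2: $\eta_k$ is bounded for $k>0$.} Let $p_k$ be the orthogonal projector of $\fg^\C$ onto $\fz_k$, and put $\tilde p_k=e^{\ad\eta_k}p_ke^{-\ad\eta_k}$. Then $\tilde p_k$ is the composite of $\tilde p_{k'}$ with the spectral projector of $\ad f_k$, on the image of $\tilde p_{k'}$, for the eigenvalues near zero. The operator $\ad f_k$ is bounded and the spectral gap is uniform. So $\tilde p_k$ is bounded by induction. For hermitian operators $\eta,y$, let $y_\mu$ be the eigencomponents of $y$ under $\ad\eta$. Since $|y_\mu|=|y_{-\mu}|$,
\begin{equation}\label{cosh}
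|e^{\eta}ye^{-\eta}|^2-|y|^2\ge2|[\eta,y]|^2,\qquad
|\langle e^{-2\eta}ye^{2\eta},[\eta,y]\rangle|\ge2|[\eta,y]|^2 .
\end{equation}
As $\fz_k$ is its own normalizer, $|[\ad\eta_k,p_k]|\ge c|\eta_k|$. The first inequality now bounds $\eta_k$.

\emph{Step 3: proof of $({\rm b}_k)$.} Fix $\xi\in\fa$ with centralizer $\fz_k$. Then $y=\Ad(e^{\eta_k})\xi$ is a holomorphic section commuting with $f$, and $v=|y|^2-|\xi|^2$ is comparable to $|\eta_k|^2$. By \eqref{bochner}, $\Delta v\ge|[f,y^*]|^2$.

Conjugate by the bounded element $e^{-\eta_k}$. Then $f$ lies in $\fz_k$. On $\fz_{l'}\cap\fz_l^\perp$, for $l\ge k$, it acts as $z^{-l}\ad f_l$, where $\ad f_l$ is bounded and has eigenvalues bounded away from zero. So $|[f,y']|\ge ce^{kt}|y'|$ for $y'\in\fz_k^\perp$. The element $y^*$ becomes $\Ad(e^{-2\eta_k})\xi$. By the second inequality in \eqref{cosh}, its component in $\fz_k^\perp$ has norm at least $2|[\eta_k,\xi]|\ge c|\eta_k|$. Hence $\Delta v\ge ce^{2kt}v$. Since $v$ is bounded, comparison with a sum of hyperbolic cosines on unit discs gives $({\rm b}_k)$.

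\emph{Step 4: derivatives.} We now know that $g$ is bounded and that $[f,f^*]-[g,g^*]$ decays faster than any exponential. So the curvature is bounded. In Coulomb gauges on discs of fixed radius, elliptic regularity shows that each derivative of $\eta=\eta_{1/m}$ grows at most exponentially. By interpolation with $({\rm b}_{1/m})$, the section $\eta$ is negligible. In particular $\nabla'-\nabla$ is negligible.

\emph{Step 5: proof of \eqref{tail}.} Apply \eqref{bochner} to $g$, and integrate against a cutoff function of $t/\tau$. By $({\rm a}_0)$,
\begin{align*}
\iint_{\tau\le t\le2\tau}\big(|\nabla_wg|^2+|[g,g^*]|^2\big)\,dt\,d\vartheta\le C\tau^{-3}.
\end{align*}
We have $\nabla_{\bar w}\nabla_wg=[[f,f^*],g]$ and $\nabla_{\bar w}[g,g^*]=[g,(\nabla_wg)^*]$. Up to a negligible term, the pair $(\nabla_wg,[g,g^*])$ therefore solves a linear Cauchy--Riemann system with bounded coefficients. So its value at a point is bounded by a constant times its $L^2$-norm on the surrounding unit disc, plus a negligible term. By the Cauchy--Schwarz inequality, the part of \eqref{tail} over $[\tau,2\tau]$ is at most $C/\tau$. It remains to sum over dyadic intervals.
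\end{proof}

\begin{cor}\label{cor_compact}
A bounded sequence has a subsequence which converges to a wild harmonic $G$-bundle $\cH$ over the limit parameter, with $s_\nu\to s$. On a fixed finite cover of $\{t\ge T\}$ there are convergent $K_Q$-frames of $E_Q$ in which $\nabla'_\nu=d+A_\nu d\vartheta$, and in which $(A_\nu,g_\nu)$ extends continuously to $[T,\infty]\times S^1$ and converges uniformly there. Each value $g_\nu(\infty,\vartheta)$ is $K_Q$-conjugate to $s_\nu$.
\end{cor}

\begin{proof}
The argument of Step 1, applied to $f$ on coordinate discs, bounds $\varphi_\nu$ and the curvature on compact sets. Uhlenbeck compactness and elliptic regularity give a limit $\cH$. The bounded holomorphic sections $a_k,g$ subconverge, and the properties in Lemma \ref{lem_split} pass to the limit. So $\cH$ is wild of type $\bQ$, and the bundles $(E_Q,\nabla')$ converge. On a fixed finite cover they are trivial. Choose convergent frames on the circle $t=T$ and extend them by radial parallel transport. By \eqref{tail}, the variation of $(A_\nu,g_\nu)$ along any ray $t\ge\tau$ is at most $C/\tau$. This gives the extension and the uniform convergence. Finally, $g_\nu(\infty,\vartheta)$ is normal by \eqref{tail} and has the same $K_Q^\C$-invariants as $s_\nu$, so the two are $K_Q$-conjugate.
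\end{proof}

\subsection{Extension across the Punctures}

\begin{prop}\label{prop_ext}
The metric of a wild harmonic $G$-bundle $\cH$ is adapted to a unique good merohoric $G$-Higgs torsor $\Xi_{\rm Dol}(\cH)$ and to a unique filtered Stokes $G$-local system $\Xi_{\rm B}(\cH)$. In the situation of Corollary \ref{cor_compact}, a subsequence of $\Xi_{\rm Dol}(\cH_\nu)$ converges to $\Xi_{\rm Dol}(\cH)$.
\end{prop}

\begin{proof}
For $\Xi_{\rm B}$, apply Theorem \ref{thm_lin} in every representation and use Lemma \ref{lem_stokes}(1).

For $\Xi_{\rm Dol}$, let $\bu_\nu$ be the frames of Corollary \ref{cor_compact}, on a cover of degree $m'$. After a $C^1$ gauge transformation depending only on $\vartheta$, the limit bundle has $A(\infty,\vartheta)=i\alpha$ with a constant $\alpha\in i\fk_Q$. Put $\kappa_0=e^{-2\pi im'\alpha}$. Let $L$ be the identity component of its centralizer in $K_Q^\C$, with Lie algebra $\mathfrak l$. In the frame $\bu_\nu e^{-i\alpha\vartheta}$ the holomorphic structure is $\partial_{\bar w}+p_\nu$, where $p_\nu(t,\vartheta+2\pi m')=\Ad(\kappa_0^{-1})p_\nu(t,\vartheta)$. The supremum of $|p_\nu|$ over $t\ge T'$ is as small as we like when $T'$ and $\nu$ are large. Cut $p_\nu$ off so that it vanishes for $t\le T'$ and is unchanged for $t\ge T'+1$.

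Consider the Banach space of continuous $\fk_Q^\C$-valued functions on the plane which have this periodicity and have uniform limits as $t\to\pm\infty$. Let ${\rm pr}$ be the average in $\vartheta$ of the $\mathfrak l$-component. The Fourier frequencies occurring in $\ker{\rm pr}$ are bounded away from zero. So on $\ker{\rm pr}$ the operator $\partial_{\bar w}$ has a bounded inverse $\mathcal I$, given by convolution with an integrable kernel. By the implicit function theorem there is a unique $y_\nu\in\ker{\rm pr}$ near zero such that, for $\zeta_\nu=\mathcal Iy_\nu$, the function
\begin{align*}
q_\nu=e^{-\zeta_\nu}\partial_{\bar w}e^{\zeta_\nu}+\Ad(e^{-\zeta_\nu})p_\nu
\end{align*}
is $\mathfrak l$-valued and depends only on $t$. The solution depends continuously on $p_\nu$. For the limit bundle $p(\infty,\cdot)=0$, and uniqueness gives $q(\infty)=0$. Hence $q_\nu(\infty)\to0$.

Solve $\ell_\nu'=2q_\nu\ell_\nu$, $\ell_\nu(T')=1$, in $L$. By Perron's theorem \cite[Chapter IV]{Cop}, the Lyapunov exponents of this system are the real parts of the eigenvalues of $2q_\nu(\infty)$, with multiplicities. Their sum is $\lim t^{-1}\log|\det\ell_\nu|$, so the system is Lyapunov regular. Regularity implies that $\beta_\nu=-\lim(2t)^{-1}\log(\ell_\nu^*\ell_\nu)$ exists and that $\ell_\nu e^{t\beta_\nu}$ is slow \cite{Kai}. Here $\beta_\nu\in\mathfrak l\cap i\fk$ and $\beta_\nu\to0$. Choose $k_\nu\in L\cap K$ so that $\Ad(k_\nu^{-1})\beta_\nu$ commutes with $\alpha$, and put
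\begin{align*}
\be_\nu=\bu_\nu e^{-i\alpha\vartheta}e^{\zeta_\nu}\ell_\nu k_\nu z^\alpha,\qquad\alpha_\nu=\alpha+\Ad(k_\nu^{-1})\beta_\nu .
\end{align*}
For $t>T'+1$ this is a single-valued holomorphic frame of $E_Q$ on the cover, and $\be_\nu|z|^{-\alpha_\nu}$ differs from $\bu_\nu$ by a slow matrix. So the metric is adapted to $(\be_\nu,\alpha_\nu)$, and the class of this pair is deck-invariant. If $\psi$ is the matrix of $g_\nu$ in $\be_\nu$, then $\Ad(|z|^{\alpha_\nu})\psi$ has subexponential growth. It is bounded because $\psi$ is holomorphic, and \eqref{good} follows. Along a subsequence $k_\nu$ converges, and then so does $(\be_\nu,\alpha_\nu)$.
\end{proof}

\subsection{Model Metrics and Local Data}\label{subsect_data}

By an \emph{error term} we mean the sum of a negligible term and an exponentially small term commuting with $Q$. An element $c\in G^\C$ \emph{induces the Galois action} on $Q$ if $Q(t,\vartheta+2\pi)=\Ad(c^{-1})Q(t,\vartheta)$.

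On the Dolbeault side, take a pair as in \eqref{good} and use the multivalued frame $\be z^{-\alpha}$. The function $\Ad(z^\alpha)\psi$, and the transition matrices between such frames, are bounded series in real powers of $z$. So they converge as $t\to\infty$, with exponentially small remainders. The transition matrices respect the irregular parts, whose coefficients act by scalars on the spectral subbundles of $\varphi$. Let $R$ be the limit of $\Ad(z^\alpha)\psi$, and let $\kappa$ be the limit of the transition matrix for $\vartheta\mapsto\vartheta+2\pi$. Then $\kappa\in K^\C$ is elliptic and induces the Galois action, and $R\in\fm_Q^\C$ is fixed by $\kappa$. We call such a triple $(Q,\kappa,R)$ a \emph{Dolbeault datum}. The torsor determines it up to $K^\C$-conjugacy. Absorbing the remainder with a cutoff in $\vartheta$, we get a smooth frame $\hat\be$ in which
\begin{equation}\label{ehat}
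\hat\be(t,\vartheta+2\pi)=\hat\be(t,\vartheta)\kappa,\qquad
\bar\partial_E+\varphi=\bar\partial+\tfrac12dQ+R\,dw+\text{error term}.
\end{equation}

On the Betti side, choose closely spaced non-Stokes directions $\vartheta_j$, and Stokes frames $\bv_j$ of a common weight $\gamma$ over the intervals $[\vartheta_j,\vartheta_{j+1}]$. Multiplying successively by elements centralizing $Q$ and $\gamma$, we arrange that $\bv_{j-1}^{-1}\bv_j$ lies in the unipotent radical of $\Pi_{\vartheta_j}$. Near $\vartheta_j$, the transition matrix between the normalized frames is then the identity plus an error term. After a full turn they return, up to such a matrix, multiplied by an element $M\in G$ which fixes $\gamma$ and induces the Galois action. We call such a triple $(Q,\gamma,M)$ a \emph{Betti datum}. The local system determines it up to $G$-conjugacy. Gluing with cutoffs in $\vartheta$ gives a smooth frame $\hat\bv$ in which
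\begin{equation}\label{vhat}
\hat\bv(t,\vartheta+2\pi)=\hat\bv(t,\vartheta)M,\qquad D=d+d\re Q+\gamma\,dt+\text{error term}.
\end{equation}
If $\gamma=0$, the error term is negligible. The elements $R$ and $M$ are the Levi factors of the residue and of the formal monodromy.

Now let $(Q,s,\kappa,N)$ be a model, and put $H=[N,N^*]$ and $H'=N+N^*$. Then $[H,N]=2N$ and $[H',Y]=-2Y$. In a $K$-frame with $\bu(t,\vartheta+2\pi)=\bu(t,\vartheta)\kappa$, the formulas
\begin{align*}
\nabla=d+\frac{iH}{2t}\,d\vartheta,\qquad\varphi=\frac12dQ+\Big(s+\frac N{2t}\Big)dw
\end{align*}
define a harmonic $G$-bundle on the punctured disc. Indeed $\nabla_{\bar w}(N/t)=0$ and $[\nabla_w,\nabla_{\bar w}]=-H/4t^2$. Its flat connection is
\begin{align*}
D=d+d\re Q-\Big(2\re s+\frac{H'}{2t}\Big)dt+\Big(\frac Yt-2\im s\Big)d\vartheta .
\end{align*}
The frames
\begin{equation}\label{modelframes}
\hat\be=\bu\,t^{-H/2},\qquad\hat\bv=\bu\,t^{H'/2}\exp\big(\vartheta(2\im s-Y)\big)
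\end{equation}
satisfy \eqref{ehat} and \eqref{vhat} with no error term, for the data of table \eqref{table}.

\begin{thm}\label{thm_local}
Table \eqref{table} gives bijections between $K$-conjugacy classes of models, $K^\C$-conjugacy classes of Dolbeault data and $G$-conjugacy classes of Betti data. For a wild harmonic $G$-bundle $\cH$, the local data of $\Xi_{\rm Dol}(\cH)$ and $\Xi_{\rm B}(\cH)$ at a puncture come from the same model.
\end{thm}

\begin{proof}
\emph{Step 1: every datum comes from a model.} This is the Kostant--Sekiguchi construction \cite{Sek} inside a centralizer. For a Dolbeault datum, let $R=s+\frac12N$ be the Jordan decomposition. The centralizer of $(Q,s,\kappa)$ is reductive and $\iota$-stable. By \cite{KR} its Lie algebra contains an $\mathfrak{sl}_2$-triple $(N,H,N^-)$, possibly zero, with $H\in\fk^\C$ and $N^-\in\fm^\C$. Take the smallest algebraic torus whose Lie algebra contains $s$ and the coefficients of $Q$. Its maximal compact subgroup, the ${\rm SU}(2)$ of the triple, $\kappa$ and $\iota$ generate a relatively compact group. This group fixes a point of the symmetric space of $G^\C$, which lies in $\sG/K$. Conjugating by $\sG$, we make it the base point. Then $\kappa\in K$, $N^-=N^*$, and $s$ and the coefficients of $Q$ are normal. A further conjugation by $K$ moves them into $\fa^\C$.

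For a Betti datum, take the real Jordan decomposition $M=\kappa\exp(4\pi s')\exp(-2\pi Y)$. Since $M^m$ centralizes $Q$, so do $s'$ and $Y$. Complete $Y$ to a real $\mathfrak{sl}_2$-triple $(Y^+,H',Y)$ centralizing $(Q,\gamma,s',\kappa)$. The same argument lets us assume that $\kappa\in K$, $\gamma,s'\in\fa$ and $Y^+=Y^*$, with $Q$ still $\fa^\C$-valued. Put $s=-\frac12\gamma+is'$ and $N=\frac12(H'-i(Y+Y^*))$.

\emph{Step 2: comparison with a model.} Call two harmonic $G$-bundles on a punctured disc \emph{asymptotic} if, under some isomorphism of $K$-bundles, the difference $\delta$ of their flat connections satisfies $\iint t|\delta|^2\,dt\,d\vartheta<\infty$. This is an equivalence relation. Suppose that $\cH$ has the same Dolbeault datum, or the same Betti datum, as a model. We claim that it is asymptotic to that model.

Take the frame \eqref{ehat} or \eqref{vhat}, define $\bu$ by \eqref{modelframes}, and let $h_0$ be the metric for which $\bu$ is a $K$-frame. Its operators differ from those of the model by error terms, so $\tau_0$ is exponentially small. Both $h_0$ and the harmonic metric $h=h_0S$ are adapted, so $\log\tr S^{\pm1}=o(t)$. By \eqref{compare} for the bundle and its dual, and the maximum principle, $S$ and $S^{-1}$ are bounded. The second inequality in \eqref{compare} then shows that the circle average $F(t)$ of $\tr S+Ce^{-\epsilon t}$ is convex. A bounded convex function satisfies $\int^\infty tF''\,dt<\infty$. Hence
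\begin{align*}
\iint t\big(|\nabla_0S|^2+|[\varphi_0,S]|^2\big)\,dt\,d\vartheta<\infty ,
\end{align*}
and $S^{1/2}$ is the required isomorphism of $K$-bundles.

\emph{Step 3: asymptotic models are $K$-conjugate.} The isomorphism is a $K$-valued function with $k(t,\vartheta+2\pi)=\kappa_2^{-1}k(t,\vartheta)\kappa_1$. There are $t_j\to\infty$ such that the $L^2$-norm of $\delta$ on the circle $t=t_j$ is $o(1/t_j)$. On these circles the oscillation of $k$ tends to zero, and each contains a point where $kf_1-f_2k=o(1/t_j)$. Let $k_\infty$ be a limit of the values of $k$ at these points. Then $\kappa_2k_\infty=k_\infty\kappa_1$. Decompose $k$ into blocks along the joint eigenspaces of $(Q_1,s_1)$ and of $(Q_2,s_2)$. A block between different eigenvalues tends to zero. On a block between equal eigenvalues the relation reads $kN_1-N_2k=o(1)$. So $k_\infty$ conjugates the first model to the second.

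Steps 2 and 3, applied to two models, show that each kind of datum determines the model. Applied to $\cH$ and the two models given by Step 1, they prove the last assertion.
\end{proof}

\section{Dolbeault Category vs. Betti Category}\label{sect_cat}

In this section the parameter is fixed, and we prove part (1) of the main theorem. The letter $\cE$ denotes a good merohoric $G$-Higgs torsor or a filtered Stokes $G$-local system.

\subsection{Statement of Results}

\begin{thm}[Kobayashi--Hitchin Correspondence]\label{thm_KH}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\cE$ is polystable;
\item[(b)] $\cE_V$ is polystable of degree zero;
\item[(c)] $\cE$ has an adapted wild harmonic metric.
\end{enumerate}
The maps $\Xi_{\rm Dol}$ and $\Xi_{\rm B}$ are bijections from isomorphism classes of wild harmonic $G$-bundles of type $\bQ$ to isomorphism classes of polystable objects of type $\bQ$. If $G$ is complex, they induce an equivalence between the Dolbeault and Betti groupoids of polystable objects, which preserves stability.
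\end{thm}

\begin{rem}\label{rem_dR}
Let $G$ be complex. The proof of Lemma \ref{lem_stokes}(1) also works over $\C$, so Betti objects are the tensor functors from representations of $G$ to filtered Stokes local systems. By the Riemann--Hilbert correspondence these are equivalent to tensor functors to good filtered connections, which is the Tannakian form of the de Rham category. The canonical forms of \cite{HS} are the case where $Q$ is unramified and $\kappa=e^{-2\pi i\alpha}$ with $\alpha$ commuting with $Q$, $s$ and $N$. Put $\beta=\alpha+\gamma$, $s_\beta=\alpha+2i\im s$ and $Y_\beta=-iY$. Then \eqref{table} reads
\begin{align*}
\alpha=\re s_\beta,\qquad s=\tfrac12(s_\beta-\beta),\qquad\gamma=\beta-\re s_\beta,\qquad M=\exp(-2\pi i(s_\beta+Y_\beta)),
\end{align*}
and the nilpotent part of $R$ is conjugate to $Y_\beta$.
\end{rem}

\begin{rem}\label{rem_stable}
The last assertion of the theorem fails for real groups. Take $G={\rm SL}_2(\R)$, $Q=0$, $\gamma=0$ and a representation with non-central image in ${\rm SO}(2)$. It fixes no real line, so it is stable, and its automorphism group is ${\rm SO}(2)$. The corresponding Higgs field is zero. So the Higgs torsor is strictly polystable, with automorphism group $\C^*$.
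\end{rem}

\subsection{Proof of Theorem \ref{thm_KH}}\label{subsect_proof}

We begin with two observations. The involution $\iota$ acts on representations of $G^\C$. Its effect on $\cE_\rho$ is to change the sign of the Higgs field, resp. to take the complex conjugate. Both operations preserve subobjects and degrees.

First, suppose that the $\cE_\rho$ are $\R$-filtered by subobjects, compatibly with morphisms, tensor products and $\iota$. In a $\sG$-frame at a point, this filtration is defined by a unique hermitian $\xi\in\fg^\C$, and uniqueness gives $\xi\in\fs$. The eigenvalues of $\xi$ are constant and $X_\bD$ is connected, so its $K$-orbit is constant. The filtration therefore comes from a compatible reduction.

Second, suppose that all $\cE_\rho$ are semistable of degree zero. A $\sG$-frame at $x_0$ defines a homomorphism from the Tannaka group of Lemma \ref{lem_lin}(2) to $G^\C$. Its image $\Gamma$ is the stabilizer of the fibres of all subobjects of degree zero, so it is $\iota$-stable. Every $\Gamma$-stable subspace of a representation is the fibre of a unique such subobject. By the first observation,
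\begin{equation}\label{Gamma}
\text{if $\xi\in\fs$ and $\Gamma\subset P_\xi$, then $\xi$ extends to a compatible reduction of degree zero.}
\end{equation}
If this reduction is split, then $\Gamma$ centralizes $\Ad(u)\xi$ for some $u\in\sG$ in the unipotent radical of $P_\xi$.

\emph{(a) implies (b).} By Lemma \ref{lem_lin}(2), the Harder--Narasimhan filtrations of the $\cE_\rho$, indexed by slopes, define a compatible reduction. Its degree is $-\tr\xi^2$. So $\xi=0$, and all $\cE_\rho$ are semistable of degree zero. Suppose that the unipotent radical $\Gamma_u$ of $\Gamma$ is nontrivial. Borel--Tits \cite{BT} attach to $\Gamma_u$ a canonical parabolic subgroup $P$, which contains the normalizer of $\Gamma_u$ and whose unipotent radical contains $\Gamma_u$. Being canonical, $P$ is $\iota$-stable. Let $y_j$ be an orthonormal basis of its nilradical and put $\xi=\sum[y_j,y_j^*]$. This element is dual to the sum of the roots of the nilradical, so $P=P_\xi$, and it lies in $\fs$. By \eqref{Gamma} and polystability, $\Gamma$ lies in a Levi subgroup of $P$. This contradicts $\Gamma_u\ne1$. So $\Gamma$ is reductive and $\cE_V$ is polystable.

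\emph{(b) implies (c).} Let $h_0$ be an adapted wild harmonic metric on $\cE_V$. The reductive group $G^\C$ is the stabilizer of finitely many tensors. They define morphisms from the trivial object, so by Lemma \ref{lem_lin}(1) they are parallel and are killed by $\varphi_0$ and $\varphi_0^*$. In each fibre, the metrics coming from the symmetric space of $G^\C$ form a closed convex subset of the space of all metrics. Let $h_1$ be the unique point of this subset nearest to $h_0$. Parallel transport preserves $h_0$ and the tensors. So do the one-parameter groups generated by $f_0-f_0^*$ and $i(f_0+f_0^*)$. They all therefore preserve $h_1$. Thus $h_0^{-1}h_1$ is parallel and commutes with $\varphi_0$ and $\varphi_0^*$, so $h_1$ is adapted, wild and harmonic.

The metric $\iota(h_1)=h_1S$ is also adapted and harmonic. Lemma \ref{lem_lin}(1), applied to the identity map, shows that $S$ is parallel and commutes with the Higgs field and its adjoint. So the midpoint $h_1S^{1/2}$ is adapted, wild and harmonic. It is fixed by $\iota$, so it is a metric on $\cE$.

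\emph{(c) implies (a).} By Theorem \ref{thm_lin}, $\cE_V$ is polystable of degree zero. The degree of a compatible reduction is a combination, with positive coefficients, of the numbers $-\deg\cE_{\ge c}\ge0$. If it vanishes, each $\cE_{\ge c}$ is a direct summand. By Lemma \ref{lem_lin}(1) it is parallel and stable under $\varphi$ and $\varphi^*$. The hermitian splitting of the filtration is then an endomorphism, so the reduction is split.

We have shown that $\Xi_{\rm Dol}$ and $\Xi_{\rm B}$ map onto the polystable classes, and they preserve the type by Theorem \ref{thm_local}. By Lemma \ref{lem_lin}(1), the isomorphisms between the images of two harmonic $G$-bundles are the parallel isomorphisms of $\sG$-bundles which intertwine $\varphi$ and $\varphi^*$. The unitary factor in the polar decomposition of such a map is an isomorphism of harmonic $G$-bundles. This proves injectivity. The previous paragraph also shows that an object is stable exactly when every parallel $\fs$-valued section commuting with $\varphi$ is central. If $G$ is complex, the isomorphism $K^\C\cong G$ identifies these descriptions on the two sides, which proves the last assertion.\qed

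\section{Dolbeault Moduli Space vs. Betti Moduli Space}

We now let all parameters vary and prove parts (3) and (4) of the main theorem.

\begin{thm}\label{thm_homeo}
The maps $\Xi_{\rm Dol}:\cM_{\rm Har}(G)\to\cM_{\rm Dol}(G)$ and $\Xi_{\rm B}:\cM_{\rm Har}(G)\to\cM_{\rm B}(G)$ are homeomorphisms of Hausdorff spaces.
\end{thm}

Besides \S\ref{sect_local}, the proof needs the continuity of Stokes data, a bound for the Higgs field in terms of them, and the uniqueness of polystable limits.

\subsection{Convergence of Stokes Data}

\begin{prop}\label{prop_betti}
In the situation of Corollary \ref{cor_compact}, a subsequence of $\Xi_{\rm B}(\cH_\nu)$ converges to $\Xi_{\rm B}(\cH)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm_local} we may use Stokes frames $\bv_\nu,\bv$ with weights $\gamma_\nu=-2\re s_\nu$ and $\gamma=-2\re s$. Fix a direction $\vartheta$ which is not a Stokes direction of $Q$. By admissibility, $U_\vartheta$ is the same for $Q_\nu$ and $Q$ when $\nu$ is large. Let $\fp$ be the Lie algebra of $\Pi_\vartheta=U_\vartheta P_{Q,\gamma}$. We first show that $\Ad(\bv_\nu)\fp\to\Ad(\bv)\fp$.

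Use the $K$-frames underlying those of Corollary \ref{cor_compact}, rotated so that $g(\infty,\vartheta)=s$. Along the ray, flat sections of the adjoint bundle satisfy
\begin{align*}
y'=-[\partial_t\re Q_\nu+\gamma+\varepsilon_\nu(t),\,y],
\end{align*}
where $\sup_{t\ge T'}|\varepsilon_\nu|$ is as small as we like for large $T'$ and $\nu$. Choose $\delta>0$ such that $r(\gamma)\le-4\delta$ for all roots with $r(\gamma)<0$. For large $T'$ and $\nu$, and $t\ge T'$, the symmetric operator $-\ad(\partial_t\re Q_\nu+\gamma)$ is $\le0$ on $\fp$ and $\ge4\delta$ on $\fp^\perp$, and $\|\ad\varepsilon_\nu\|\le\delta$. Write $y=y_1+y_2\in\fp\oplus\fp^\perp$. Then
\begin{align*}
\frac d{dt}\Big(e^{-4\delta t}(|y_2|^2-|y_1|^2)\Big)\ge2\delta e^{-4\delta t}|y|^2 .
\end{align*}
Since $\gamma_\nu\to\gamma$, a section $y\in\Ad(\bv_\nu)\fp$ is $O(e^{\delta t})$ when $\nu$ is large. Integrating gives
\begin{align*}
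2\delta\int_{T'}^\infty e^{-4\delta t}|y|^2\,dt\le|y(T')|^2 .
\end{align*}
By Fatou's lemma this holds for all limits of such sections. Flat sections of the limit bundle outside $\Ad(\bv)\fp$ grow at least like $e^{3\delta t}$, so they are excluded. The claim follows by comparing dimensions. Since $\Pi_\vartheta$ is the normalizer of $\fp$, it means that $\bv_\nu\to\bv$ modulo $\Pi_\vartheta$.

Every direction is interior to an interval $[\vartheta,\vartheta']$ to which Lemma \ref{lem_stokes}(2) applies, for $Q$ and for all $Q_\nu$ with $\nu$ large. Take $\bv_\nu,\bv$ to be Stokes frames over it. They converge modulo $\Pi_\vartheta$ and modulo $\Pi_{\vartheta'}$. The $G$-orbits in $G/\Pi_\vartheta\times G/\Pi_{\vartheta'}$ are locally closed, so $\bv_\nu p_\nu\to\bv$ for some
\begin{align*}
p_\nu\in\Pi_\vartheta\cap\Pi_{\vartheta'}=(U_\vartheta\cap U_{\vartheta'})P_{Q,\gamma}.
\end{align*}
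For large $\nu$ we have $P_{Q,\gamma_\nu}\subset P_{Q,\gamma}$. By the Iwasawa decomposition, $p_\nu=p'_\nu k_\nu$, where $p_\nu'\in(U_\vartheta\cap U_{\vartheta'})P_{Q,\gamma_\nu}$ and $k_\nu\in K$ centralizes $Q$ and $\gamma$. Along a subsequence $k_\nu\to k$. Then the Stokes frames $\bv_\nu p'_\nu$ converge to the Stokes frame $\bv k^{-1}$. A diagonal argument over the intervals finishes the proof.
\end{proof}

\subsection{A Bound for the Higgs Field}

\begin{prop}\label{prop_proper}
If $\Xi_{\rm B}(\cH_\nu)$ converges, then the sequence $\cH_\nu$ is bounded.
\end{prop}

\begin{proof}
We work on the flat vector bundles with fibre $V$. Let $h$ be the harmonic metric, and fix a coordinate disc $\Omega\Subset X_\bD$. Constants without a subscript $\nu$ are independent of $\nu$.

\emph{Step 1: a comparison metric.} At each puncture replace the weight by zero, and apply the construction \eqref{vhat} to convergent Stokes frames. The elements $M$ are bounded, and by admissibility the error term is uniformly negligible. Since $M^m$ centralizes $Q_\nu$, we can write $M^m=e^{-2\pi imB}$ with bounded matrices $B$ commuting with $Q_\nu$. Choose an orthonormal basis of $V$ in which $Q_\nu$ is diagonal and $B$ is upper triangular, and put $\Lambda={\rm diag}(1,\dots,n)$.

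On the $m$-fold cover of the punctured disc, let $h_0$ be the metric for which the single-valued frame $\hat\bv z^B|z|^\Lambda$ is orthonormal. In this frame the connection form is a harmonic diagonal form, plus a term $O(e^{-t})$ commuting with $Q_\nu$, plus a negligible term. The same estimates hold for derivatives, so $|\tau_0|\le Ce^{-t}$. On a fixed annulus beyond $\Omega$, glue $h_0$ to a fixed smooth metric on the rest of $X_\bD$.

\emph{Step 2: bounded oscillation.} For $1\le j\le n$, let $u_j=\log\tr\wedge^j(h_0^{-1}h)$, averaged over the $m$ sheets near the punctures. The weights $\gamma_\nu$ are bounded and $h$ is adapted, so $u_j\le Ct+C_\nu$. With \eqref{compare} for the exterior powers, this gives $dd^cu_j\ge-\mu$ on all of $X$. Here $\mu$ is a finite positive measure independent of $\nu$, with atoms at $\bD$ and locally bounded density elsewhere. The positive measure $dd^cu_j+\mu$ has the same mass as $\mu$. If $c_j$ is the mean of $u_j$, Green's formula therefore gives
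\begin{align*}
\|u_j-c_j\|_{L^1(X)}\le C,\qquad\sup_\Omega u_j\le c_j+C .
\end{align*}
So some point $p\in\frac14\Omega$ satisfies $u_j(p)\ge c_j-C$ for all $j$.

\emph{Step 3: the bound.} Choose a flat frame $v_1,\dots,v_n$ on $\Omega$ which, at $p$, is $h_0$-orthonormal and diagonalizes $h$ with decreasing eigenvalues. Put $\beta_j=\log|v_1\wedge\dots\wedge v_j|_h^2$. Then $\beta_j\le c_j+C$ on $\Omega$ and $\beta_j(p)\ge c_j-C$. Let $\pi_j$ be the $h$-orthogonal projector onto the span of $v_1,\dots,v_j$, and put $\Psi=\varphi+\varphi^*$. Flatness of this span gives $\nabla\pi_j=-(1-\pi_j)\Psi\pi_j-\pi_j\Psi(1-\pi_j)$. Since $\Psi$ is coclosed,
\begin{align*}
d\beta_j=-2\tr(\pi_j\Psi),\qquad\Delta\beta_j=c\,|[\Psi,\pi_j]|^2\quad(c>0)
\end{align*}
in a holomorphic coordinate. Thus $\beta_j-c_j$ is subharmonic, bounded above on $\Omega$ and bounded below at $p$. By the Riesz representation, $\Delta\beta_j$ and $d\beta_j$ are bounded in $L^1(\frac12\Omega)$. The two formulas control the diagonal and the off-diagonal entries of $\Psi$ respectively, so
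\begin{align*}
\int_{\frac12\Omega}|\varphi|_h\le C\sum_j\int_{\frac12\Omega}\big(|d\beta_j|+(\Delta\beta_j)^{1/2}\big)\le C .
\end{align*}
The spectral radius of $\varphi$ is subharmonic and at most $|\varphi|_h$. Hence it is bounded on $\frac14\Omega$.
\end{proof}

\subsection{Uniqueness of Limits}

\begin{prop}\label{prop_unique}
On the Dolbeault side and on the Betti side, two polystable limits $\cE,\cE'$ of one sequence are isomorphic.
\end{prop}

\begin{proof}
The two identifications in Definition \ref{defn_conv} differ by isomorphisms $g_\nu$. We first show that, for each representation $\rho$, suitable multiples of $\rho(g_\nu)$ subconverge to a nonzero morphism $\cE_\rho\to\cE'_\rho$. Normalize them to have supremum one on a large compact subset of $X_\bD$.

On the Dolbeault side, near a puncture, $z^{\alpha'_\nu}g_\nu z^{-\alpha_\nu}$ is holomorphic. Its norm in the representation $\rho$ is single-valued on the cover and bounded. By the maximum principle the normalized maps are uniformly bounded in normalized frames, and the assertion follows.

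On the Betti side the maps are flat, so they subconverge. In convergent Stokes frames near a non-Stokes direction $\vartheta$, we have $g_\nu\in U_\vartheta G_Q$. Let $\fa_Q$ be the common kernel in $\fa$ of the roots with $r(Q)=0$. A nonzero block of $\rho(g_\nu)$ from the $\fa$-weight $\chi$ to the weight $\chi'$ satisfies one of two conditions. Either $\chi'-\chi$ agrees on $\fa_Q$ with a nonempty sum of roots of $U_\vartheta$, or it vanishes on $\fa_Q$ and $\chi'(\gamma'_\nu)\ge\chi(\gamma_\nu)$. Both conditions pass to the limit and make the block bounded in normalized frames. A flat map which is bounded along a dense set of directions is a morphism.

By Theorem \ref{thm_KH} and Lemma \ref{lem_lin}(1), these limit morphisms do not vanish at $x_0$. Choose $\sG$-frames at $x_0$ and write $g_\nu(x_0)=k_\nu e^{\mu_\nu}k'_\nu$, with $k_\nu,k_\nu'\in K$ and $\mu_\nu$ in a fixed maximal abelian subspace $\mathfrak c\subset\fs$. Pass to a subsequence along which $k_\nu$ and $k_\nu'$ converge, and along which each weight of $\mathfrak c$ on $\fg^\C$, evaluated at $\mu_\nu$, converges or tends to $\pm\infty$. Let $\xi_\nu$ be the orthogonal projection of $\mu_\nu$ to the common kernel of the convergent weights. Then $\mu_\nu-\xi_\nu$ converges. Put $\xi=\xi_\nu$ for one large $\nu$.

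For irreducible $\rho$, the normalized operators $\rho(e^{\xi_\nu})$ tend to the orthogonal projector $\pi_\rho$ onto the invariants of the unipotent radical of $P_\xi$. After absorbing the convergent factors into the frames, $\pi_\rho$ is the fibre of a morphism. Let $\phi,\phi'$ be the homomorphisms from the Tannaka group to $G^\C$ defined by $\cE,\cE'$ as in \S\ref{subsect_proof}. Then
\begin{align*}
\pi_\rho\,\rho(\phi(a))=\rho(\phi'(a))\,\pi_\rho\qquad\text{for all $a$ and all irreducible $\rho$}.
\end{align*}
So $\phi'$ preserves the images of the $\pi_\rho$ and takes values in $P_\xi$, while $\phi$ preserves their kernels and takes values in $P_{-\xi}$. The common Levi subgroup acts faithfully on the sum of the images, so the Levi parts of $\phi$ and $\phi'$ agree.

By \eqref{Gamma} and polystability, we can change the frames by elements of $\sG$ in the two unipotent radicals so that $\phi$ and $\phi'$ equal their Levi parts. Then $\phi=\phi'$, and the identity at $x_0$ extends uniquely to an isomorphism of the tensor functors $\rho\mapsto\cE_\rho$ and $\rho\mapsto\cE'_\rho$. By uniqueness it is $\iota$-invariant. Since $\sG$ is open in the fixed group of $\iota$ and $X_\bD$ is connected, it is an isomorphism $\cE\cong\cE'$.
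\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_homeo}]
Let $\Xi$ be either map. It is bijective by Theorem \ref{thm_KH}. If $\cH_\nu\to\cH$, a subsequence of $\Xi(\cH_\nu)$ converges to $\Xi(\cH)$ by Propositions \ref{prop_ext} and \ref{prop_betti}. So preimages of closed sets are closed.

Conversely, suppose that $\Xi(\cH_\nu)$ converges to a polystable object $\cE$. The sequence $\cH_\nu$ is bounded: this is immediate on the Dolbeault side, and it is Proposition \ref{prop_proper} on the Betti side. By Corollary \ref{cor_compact}, a subsequence converges to some $\cH$. Then $\Xi(\cH)$ and $\cE$ are limits of a common subsequence, so they are isomorphic by Proposition \ref{prop_unique}. Thus images of closed sets are closed.

Finally, choose a $K$-frame at $x_0$. Record the parameter, the holonomies of $\nabla$ along a countable dense set of loops, and the parallel transports of $\varphi+\varphi^*$ along a countable dense set of paths. Modulo the compact group $K$, this is a continuous injection of $\cM_{\rm Har}(G)$ into a metrizable space. So $\cM_{\rm Har}(G)$ is Hausdorff.
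\end{proof}

Definition \ref{defn_conv} makes sense without the admissibility condition, but the theorem then fails.

\begin{exmp}\label{ex_sharp}
Let $G={\rm SL}_2(\R)$, $X=\mathbb P^1$ and $\bD=\{0,\infty\}$. On the trivial bundle with trivial parahoric structures, consider the algebraic family
\begin{align*}
\varphi_a=\begin{pmatrix}a/z&1\\1&-a/z\end{pmatrix}\frac{dz}z,\qquad a\in\C .
\end{align*}
Every member is good, of type $-2a\,{\rm diag}(1,-1)/z$ at $0$ and of type $0$ at $\infty$. For $a\ne0$ the spectral curve is irreducible, so the linear object is stable. For $a=0$ it is a sum of two line bundles of degree zero. All members are therefore polystable. For $a\ne0$ the eigenvalues of $f$ at the origin are $\pm a/z+O(z)$, so $s=0$ and the Betti weight is zero. For $a=0$ the element $s$ has eigenvalues $\pm1$, so the Betti weight has eigenvalues $\pm2$. The norm of the Betti weight is a continuous function on the Betti side. Hence the correspondence is discontinuous at $a=0$.
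\end{exmp}

\end{document}
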